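\documentclass[12pt,oneside]{amsproc}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sq}{Sq}

\newcommand{\Ro}{\mathbb{R}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\Ko}{\mathbb{K}}
\newcommand{\Uo}{\mathbb{U}}
\newcommand{\Zt}{\mathbb{Z}_2}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Nt}{\mathcal{N}}

\newcounter{stmcounter}[section]
\renewcommand{\thestmcounter}{\thesection.\arabic{stmcounter}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[stmcounter]{Theorem}
\newtheorem{prop}[stmcounter]{Proposition}
\newtheorem{lem}[stmcounter]{Lemma}
\newtheorem{cor}[stmcounter]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[stmcounter]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[stmcounter]{Remark}
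\newtheorem{con}[stmcounter]{Construction}

\begin{document}

\title[Smoothness of isospectral arrow manifolds]{A short proof of
smoothness for spaces of isospectral arrow matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57S12, 15A18; Secondary 15B57, 52B11}
\keywords{arrow matrix, isospectral manifold, locally standard
action, fundamental domain}

\begin{abstract}
A square matrix is called an arrow matrix if all its nonzero
entries lie in the first row, the first column, or the diagonal.
By a theorem of Ayzenberg and Buchstaber, Hermitian arrow matrices
of size $n+1$ with a given simple spectrum form a smooth
$2n$-manifold, which has a locally standard torus action and does
not depend on the spectrum. We give a short proof of this theorem
and of its real version, with no division into cases. It rests on
one observation: a polynomial in an arrow matrix is zero as soon as
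its first column and its diagonal are zero. As a supplement, we
recover the fundamental polytope and the homotopy type of the orbit
space by explicit maps.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

Hermitian matrices with prescribed eigenvalues and prescribed zero
entries are studied in integrable systems, in toric topology, and
in the theory of inverse eigenvalue problems. The first question
about a space of such matrices is whether it is a manifold.

Let $\Gamma$ be a graph on the set $\{0,1,\ldots,n\}$,
$n\geqslant1$, and let $\lambda=(\lambda_0<\cdots<\lambda_n)$ be a
simple spectrum. Denote by $M_{\Gamma,\lambda}$ the space of
Hermitian matrices with spectrum $\lambda$ whose off-diagonal
entries vanish outside the edges of $\Gamma$. Diagonal unitary
matrices act on it by conjugation. Sard's lemma shows that
$M_{\Gamma,\lambda}$ is smooth for generic $\lambda$, see
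\cite{ABcluster}. Whether it is smooth for \emph{every} simple
$\lambda$ depends on the graph. This is true for tridiagonal
matrices, by the work of Tomei \cite{Tomei} and
Bloch--Flaschka--Ratiu \cite{BFR}, and for staircase matrices
\cite{ABhess}. It is false for periodic tridiagonal matrices
\cite{AyzPer}.

The star graph $\St_n$ with center $0$ corresponds to \emph{arrow
matrices}
\begin{equation}\label{eqArrow}
A=\begin{pmatrix}
a_0 & b_1 & \cdots & b_n\\
\overline{b_1}& a_1 & &0\\
\vdots& & \ddots & \\
\overline{b_n}&0& &a_n
\end{pmatrix}.
\end{equation}
Ayzenberg and Buchstaber \cite{AB}, who learned of this example
from Januszkiewicz, showed that $M_{\St_n,\lambda}$ is a smooth
$2n$-manifold, that the action of $T^n$ on it is locally standard,
and that its smooth type is the same for all $\lambda$ (see
Theorem 4.4 and the introduction of \cite{AB}). They expand the
characteristic polynomial and compute the rank of a Jacobian
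matrix. The computation uses interlacing of the $a_i$ with the
eigenvalues, partial fractions, and invertibility of Cauchy
matrices. Points where some of the $a_i$ coincide need a second
computation.

The shortest route to smoothness that we know from the literature
goes through the strong spectral property of Barrett, Fallat, Hall,
Hogben, Lin, and Shader \cite{BFH}. This is a transversality
condition, stated in terms of the matrices commuting with $A$. It
is verified in \cite[Example 2.13]{BFH} for real arrow matrices
with all $b_i\neq0$, even with double eigenvalues allowed. One
groups the indices with equal $a_i$, bounds the size of each group
by means of eigenvalue multiplicities, and examines the resulting
blocks. Points with some $b_i=0$ can then be reached by a theorem
on direct sums, see \cite[Section 3]{LOS}.

In this paper we prove the theorem of Ayzenberg and Buchstaber
without asking which $a_i$ coincide or which $b_i$ vanish. The
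whole rank computation is replaced by Lemma \ref{lemMain}, whose
proof takes a few lines and makes no assumption on the entries or
the eigenvalues of $A$. This lemma is the new step, and the tools
around it are known. Differentiating traces of powers, so that a
linear relation becomes a polynomial in $A$, is a device from the
Jacobian method of Hassani Monfared and Shader \cite{MS}, who apply
it under a strict interlacing hypothesis. Local standardness comes
from the slice theorem, as in \cite{AB}, and independence of the
spectrum comes from Ehresmann's argument \cite{Ehr}. The complete
proof occupies Sections \ref{secPolynomials} and
\ref{secManifold}. It treats real and complex matrices together,
and the smoothness argument extends to block arrow matrices.

Section \ref{secOrbits} is a supplement, not needed for the main
theorem. There we reprove two further results of \cite{AB}: the
orbit space is glued from $n!$ truncated cubes, and it is homotopy
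equivalent to the union of cubical faces of a permutohedron. We do
not revisit the face poset or the cohomology computations of
\cite{AB}.

\section{Polynomials in an arrow matrix}\label{secPolynomials}

\begin{con}\label{conSetup}
Let $\Ko$ be $\Co$ or $\Ro$, let $d=\dim_\Ro\Ko$, and let
$e_0,\ldots,e_n$ be the standard basis of $\Ko^{n+1}$. The matrices
\eqref{eqArrow} with $a_i\in\Ro$, $b_i\in\Ko$ form a Euclidean
space $V\cong\Ro^{n+1}\times\Ko^n$ with the inner product
$\tr(AB)$. Consider the map
\[
F=(F_0,\ldots,F_n)\colon V\to\Ro^{n+1},\qquad
F_k(A)=\frac{\tr A^{k+1}}{k+1}.
\]
It is proper, since $2F_1(A)=\|A\|^2$. By Newton's identities,
$F(A)$ and the spectrum of $A$ determine each other. Thus the set
of matrices in $V$ with spectrum $\lambda$ is the fiber
\[
M^\Ko_{\St_n,\lambda}=F^{-1}(F(\diag\lambda)).
\]
\end{con}

\begin{lem}\label{lemMain}
Let $A\in V$, and let $X=p(A)$ for a real polynomial $p$. If
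$Xe_0=0$ and the diagonal of $X$ is zero, then $X=0$.
\end{lem}

\begin{proof}
Let $i\geqslant1$. Since $X$ commutes with $A$ and kills $e_0$,
\[
A(Xe_i)=X(a_ie_i+b_ie_0)=a_iXe_i.
\]
Hence $X^2e_i=p(A)Xe_i=p(a_i)Xe_i$. As $X$ is self-adjoint,
\[
\|Xe_i\|^2=\langle X^2e_i,e_i\rangle=p(a_i)X_{ii}=0.\qedhere
\]
\end{proof}

\begin{cor}\label{corSubmersion}
If $A\in V$ has simple spectrum, then $dF_A$ is surjective.
\end{cor}

\begin{proof}
The differential of $F_k$ at $A$ is $B\mapsto\tr(A^kB)$. So a
linear relation between these differentials is a real polynomial
$p$ of degree at most $n$ such that $\tr(p(A)B)=0$ for all
$B\in V$. This means that $p(A)$ vanishes in the first row, the
first column, and the diagonal. By Lemma \ref{lemMain}, $p(A)=0$.
Then $p$ vanishes at the $n+1$ eigenvalues of $A$, so $p=0$.
\end{proof}

\section{The isospectral manifold}\label{secManifold}

Let $\Uo=\{z\in\Ko\mid |z|=1\}$ and $G=\Uo^n$, so that $G=T^n$ for
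$\Ko=\Co$ and $G=\Zt^n$ for $\Ko=\Ro$. The group $G$ acts on $V$ by
$b_i\mapsto z_ib_i$, and the symmetric group $\Sigma_n$ acts by
permuting the pairs $(a_i,b_i)$, $i\geqslant1$. These maps are
conjugations by unitary matrices. Therefore the group
$\Nt=G\rtimes\Sigma_n$ acts on $V$ by linear isometries preserving
$F$.

\begin{defin}
A smooth $G$-action on a manifold is \emph{locally standard} if
each point has an invariant open neighborhood which is
equivariantly diffeomorphic to an invariant open subset of $\Ko^n$
with the coordinatewise action.
\end{defin}

One usually allows a twist by an automorphism of $G$ in this
definition; we will not need it. Recall the slice theorem
\cite[Chapter VI, \S2]{Bredon}: if a compact Lie group $G$ acts
smoothly on $M$, and $x\in M$ has stabilizer $H$, then the orbit
$Gx$ has an invariant open neighborhood equivariantly diffeomorphic
to $G\times_HW$, where $W$ is the $H$-module $T_xM/T_x(Gx)$.

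\begin{thm}[Ayzenberg--Buchstaber \cite{AB}]\label{thmMain}
Let $\lambda$ be any simple spectrum.
\begin{enumerate}
\item $M^\Ko_{\St_n,\lambda}$ is a compact smooth submanifold of
$V$. Its dimension is $2n$ for $\Ko=\Co$ and $n$ for $\Ko=\Ro$.
\item The actions of $T^n$ on $M^\Co_{\St_n,\lambda}$ and of
$\Zt^n$ on $M^\Ro_{\St_n,\lambda}$ are locally standard.
\item For any simple spectrum $\lambda'$ there is an
$\Nt$-equivariant diffeomorphism $M^\Ko_{\St_n,\lambda}\cong
M^\Ko_{\St_n,\lambda'}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The set $M=M^\Ko_{\St_n,\lambda}$ contains $\diag\lambda$, and
by Corollary \ref{corSubmersion} it is a regular fiber of the
proper map $F$. Its dimension is $\dim V-(n+1)=dn$.

(2) Let $A\in M$, $Z=\{i\mid b_i=0\}$, and $m=n-|Z|$. The
stabilizer of $A$ is the coordinate subgroup $H=\Uo^Z$, and
$V=\Ko^Z\oplus V^H$, where $\Ko^Z$ carries the coordinates $b_i$,
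$i\in Z$. Some element of $H$ acts on $\Ko^Z$ as $-1$, so the
$H$-invariant linear map $dF_A$ vanishes on $\Ko^Z$. Thus
$T_AM=\ker dF_A$ is the sum of $\Ko^Z$ and a $dm$-dimensional
subspace of $V^H$. The orbit $GA$ lies in $V^H$ and has dimension
$(d-1)m$. Hence $W=\Ko^Z\oplus\Ro^m$, with trivial action on
$\Ro^m$, and polar coordinates give
\[
G\times_HW=\Ko^Z\times(\Uo\times\Ro)^m\cong
\Ko^Z\times(\Ko\setminus\{0\})^m\subset\Ko^n.
\]

(3) For $t\in[0,1]$ the sequence $(1-t)\lambda+t\lambda'$ is
strictly increasing. Let $\gamma(t)$ be the value of $F$ on
matrices with this spectrum. On the open set $U\subset V$ of
matrices with simple spectrum consider the equation
\[
\dot A=dF_A^*\,(dF_A\,dF_A^*)^{-1}\,\dot\gamma(t).
\]
Its right side is defined and smooth by Corollary
\ref{corSubmersion}. It is $\Nt$-equivariant, because $\Nt$
preserves $F$ and the metric. Along each solution,
$F(A(t))-\gamma(t)$ is constant. A solution for which this constant
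is zero stays in the compact set $F^{-1}(\gamma([0,1]))\subset U$,
so it extends to all $t\in[0,1]$. The flow from $t=0$ to $t=1$ is
the required diffeomorphism, and the backward flow is its inverse.
\end{proof}

\begin{rem}\label{remBlock}
Lemma \ref{lemMain} remains true when the entries of
\eqref{eqArrow} are blocks, with self-adjoint blocks $a_i$ of any
sizes, and $X=p(A)$ has zero first block column and zero diagonal
blocks. Indeed, let $E_i$ be the inclusion of the $i$-th block of
coordinates, $i\geqslant1$. Then $AXE_i=XE_ia_i$, so
$X^2E_i=XE_i\,p(a_i)$, and
\[
(XE_i)^*XE_i=(E_i^*XE_i)\,p(a_i)=0.
\]
The proofs of Corollary \ref{corSubmersion} and of parts (1), (3)
now apply, with $G$ in place of $\Nt$. So if $\Gamma$ is the join
of a complete graph with a disjoint union of complete graphs, then
$M_{\Gamma,\lambda}$ is a smooth manifold whose smooth type does
not depend on the simple spectrum $\lambda$. This answers
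\cite[Problem 2.4]{AB} for such graphs.
\end{rem}

\section{Orbit space and its fundamental polytope}\label{secOrbits}

By Theorem \ref{thmMain}, the orbit space
$Q_n=M^\Ko_{\St_n,\lambda}/G$ is a manifold with corners with a
$\Sigma_n$-action, and we may take $\lambda_k=k+\frac12$.

\begin{con}
A $G$-orbit is determined by $a=(a_1,\ldots,a_n)$ and
$c=(|b_1|^2,\ldots,|b_n|^2)$, since the trace gives $a_0$. In this
way $Q_n$ becomes a subset of $\Ro^n\times\Ro^n_{\geqslant0}$, the
same for both fields. A map between subsets of Euclidean spaces is
called smooth if it has smooth local extensions. For $Q_n$ this
gives the usual smooth structure, because every smooth
$G$-invariant function on $V$ is a smooth function of the
generating invariants $a_i$, $c_i$ \cite{Schwarz}.

Put $P(x)=\prod_{k=0}^n(x-\lambda_k)$,
$q(x)=\prod_{i=1}^n(x-a_i)$, and $q_i(x)=q(x)/(x-a_i)$. The
characteristic polynomial of \eqref{eqArrow} is
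$(x-a_0)q-\sum_ic_iq_i$. When $a_0$ is given by the trace, it
differs from $P$ by a polynomial of degree less than $n$. Hence,
for $c\in\Ro^n_{\geqslant0}$,
\begin{equation}\label{eqDivides}
(a,c)\in Q_n\quad\Longleftrightarrow\quad
q\ \text{ divides }\ P+\sum\nolimits_ic_iq_i.
\end{equation}

Let $Q_n^+\subset Q_n$ be the fundamental domain
$a_1\leqslant\cdots\leqslant a_n$. On it we have
$\lambda_{i-1}\leqslant a_i\leqslant\lambda_i$, by Cauchy's
interlacing theorem for the principal submatrix
$\diag(a_1,\ldots,a_n)$ \cite[Theorem 4.3.17]{HJ}. That is, $a$
lies in the unit cube $I=\prod_{i=1}^n[\lambda_{i-1},\lambda_i]$.
For $y\in I$ and $1\leqslant i\leqslant n-1$ define the \emph{gap}
$g_i(y)=y_{i+1}-y_i$. It vanishes exactly on the codimension two
face $y_i=y_{i+1}=\lambda_i$, and
\begin{equation}\label{eqGaps}
g_i+g_{i+1}\geqslant1\quad\text{on } I.
\end{equation}
Cutting off these faces gives the polytope $\B^n$ of \cite{AB}, and
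blowing them up gives the space $\widehat I$:
\begin{align*}
\B^n&=\{y\in I\mid g_i(y)\geqslant\tfrac14\text{ for all }i\},\\
\widehat I&=\{(a,s)\in I\times[0,1]^{n-1}\mid
\lambda_i-a_i=s_ig_i(a)\text{ for all }i\}.
\end{align*}
The facet $\F_i=\{g_i=\frac14\}$ of $\B^n$ has an affine involution
$\alpha_i$, which replaces $(y_i,y_{i+1})$ by
$(2\lambda_i-y_{i+1},2\lambda_i-y_i)$. We write $\sigma_i$ for the
transposition $(i,i+1)$.
\end{con}

\begin{prop}[{\cite[Section 5]{AB}}]\label{propPolytope}
There is a diffeomorphism $Q_n^+\cong\B^n$. It identifies $Q_n$
with the quotient of $\Sigma_n\times\B^n$ by the relations
$(\tau\sigma_i,y)\sim(\tau,\alpha_i(y))$, $y\in\F_i$.
\end{prop}

\begin{proof}
We identify both $Q_n^+$ and $\B^n$ with $\widehat I$. For
$(a,s)\in\widehat I$ put $s_0=0$, $s_n=1$, and
\begin{equation}\label{eqC}
\begin{gathered}
c_i=h_i(a)(1-s_{i-1})s_i,\\
h_i(a)=(a_i-\lambda_0)(\lambda_n-a_i)
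\prod_{j=1}^{i-2}\frac{a_i-\lambda_j}{a_i-a_j}
\prod_{j=i+2}^{n}\frac{\lambda_{j-1}-a_i}{a_j-a_i}.
\end{gathered}
\end{equation}
All fractions here are smooth and positive on $I$, so
$c_i\geqslant0$. Fix $a\in I$. By \eqref{eqGaps}, the roots of $q$
are at most double. At a simple root $a_i$, condition
\eqref{eqDivides} reads $c_i=-P(a_i)/q_i(a_i)$. This is exactly
\eqref{eqC}, since then
\[
1-s_{i-1}=\frac{a_i-\lambda_{i-1}}{a_i-a_{i-1}}\quad(i>1),\qquad
s_i=\frac{\lambda_i-a_i}{a_{i+1}-a_i}\quad(i<n).
\]
At a double root $a_i=a_{i+1}=\lambda_i$, it reads
$c_i+c_{i+1}=\kappa$, where
\[
\kappa=-\frac{P'(\lambda_i)}{\prod_{j\neq 0,i,i+1}(\lambda_i-a_j)}
=h_i(a)(1-s_{i-1})=h_{i+1}(a)s_{i+1}>0.
\]
Here $s_i\in[0,1]$ is free, and \eqref{eqC} gives
$(c_i,c_{i+1})=(\kappa s_i,\kappa(1-s_i))$. Therefore
$(a,s)\mapsto(a,c)$ is a smooth bijection $\widehat I\to Q_n^+$.
Its inverse is smooth, since $s_i=(\lambda_i-a_i)/g_i$ where
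$g_i>0$, and $s_i=c_i/(h_i(1-s_{i-1}))$ near $g_i=0$.

Next, choose a diffeomorphism
$\psi\colon[\frac14,\infty)\to[0,\infty)$ with $\psi(g)=g$ for
$g\geqslant\frac13$. For $y\in I$ let
$J(y)=\{i\mid g_i(y)<\frac12\}$. By \eqref{eqGaps}, the pairs
$\{i,i+1\}$, $i\in J(y)$, are disjoint. Given $y\in\B^n$, write
\[
(y_i,y_{i+1})=(\lambda_i,\lambda_i)+g_i(y)\cdot(-s_i,1-s_i),
\qquad i\in J(y).
\]
Define $a\in I$ by replacing $g_i(y)$ with $\psi(g_i(y))$ in these
formulas and keeping the other coordinates. Then $J(a)=J(y)$: the
indices adjacent to $J(y)$ are excluded by \eqref{eqGaps}, and the
remaining gaps have not changed. So the $s_i$ with $i\notin J(y)$
are determined by $a$, and we obtain a map $\B^n\to\widehat I$. The
same recipe with $\psi^{-1}$ gives its inverse. Both maps are
smooth, because a pair with gap close to $\frac12$ is not moved.

The facet $\F_i$ corresponds to the wall $a_i=a_{i+1}$ of $Q_n^+$.
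There $\sigma_i$ exchanges $c_i$ and $c_{i+1}$, so it acts by
$s_i\mapsto1-s_i$, that is, by $\alpha_i$. Finally, a permutation
which takes $(a,c)\in Q_n^+$ into $Q_n^+$ fixes $a$, so it is a
product of transpositions $\sigma_i$ with $a_i=a_{i+1}$. This gives
the stated relations.
\end{proof}

\begin{con}
Consider the permutohedron whose vertices are the permutations of
$(1,\ldots,n)$, and let $\Sq_{n-1}$ be the union of those faces
which are cubes. Put
\[
v(t)=(1,\ldots,n)+\sum\nolimits_{i=1}^{n-1}t_i(e_i-e_{i+1})\in\Ro^n.
\]
The cubical faces correspond to ordered partitions of
$\{1,\ldots,n\}$ into blocks of size at most two. They are the
$\Sigma_n$-translates of the sets $v([0,1]^J)$, where
$J\subset\{1,\ldots,n-1\}$ has no two consecutive elements. Sorting
the coordinates of such a point $v(t)$ replaces $t_i$ by
$\min(t_i,1-t_i)$. Hence $v$ identifies
\[
K=\{t\in[0,\tfrac12]^{n-1}\mid t_it_{i+1}=0\text{ for all }i\}
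\]
with the part of $\Sq_{n-1}$ where the coordinates do not decrease.
For $t\in K$ we have $v(t)\in I$, and the gap $g_i(v(t))$ equals
$1-2t_i$ if $t_i>0$ and is at least $1$ otherwise. So $\Sq_{n-1}$
is the quotient of $\Sigma_n\times K$ by the relations
$(\tau\sigma_i,t)\sim(\tau,t)$ for $t_i=\frac12$.
\end{con}

\begin{prop}[{\cite[Section 4]{AB}}]\label{propHomotopy}
The space $Q_n$ is homotopy equivalent to $\Sq_{n-1}$. For
$n\geqslant3$ it is not contractible, and so is not a polytope.
\end{prop}

\begin{proof}
Define $f\colon\B^n\to K$ and $w\colon K\to\B^n$ by
\[
f(y)_i=\max(0,1-2g_i(y)),\qquad w(t)=v(\tfrac34t).
\]
The values of $f$ lie in $K$ by \eqref{eqGaps}. If $y\in\F_i$, then
$f(y)_i=\frac12$. Moreover $f(\alpha_i(y))=f(y)$, because
$\alpha_i$ changes only the gaps $g_{i\pm1}$, which are at least
$\frac34$ on $\F_i$. If $t_i=\frac12$, then $w(t)$ lies in $\F_i$
and is fixed by $\alpha_i$. Hence $f$ and $w$ induce maps between
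$Q_n$ and $\Sq_{n-1}$.

The linear homotopy from the identity of $\B^n$ to $w\circ f$
preserves each $\F_i$ and commutes there with the affine map
$\alpha_i$. So it descends to $Q_n$. Since
$f(w(t))_i=\max(0,3t_i-1)$, the linear homotopy from the identity
of $K$ to $f\circ w$ preserves the conditions $t_i=0$ and
$t_i=\frac12$. So it stays in $K$ and descends to $\Sq_{n-1}$. This
proves the first claim.

Let $n\geqslant3$. No point of $\Sq_{n-1}$ has three equal
coordinates, so $x\mapsto(x_1,x_2,x_3)$ maps $\Sq_{n-1}$ to the
complement of the line $x_1=x_2=x_3$ in $\Ro^3$. The six edges on
which $x_j=j$ for all $j>3$ form a loop whose image winds once
around this line. Thus $\Sq_{n-1}$ is not simply connected.
\end{proof}

\end{document}
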